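\documentclass[11pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\A{\mathcal{A}}
\def\D{\mathcal{D}}
\def\T{\mathcal{T}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title{Optimal disintegrations of fractal measures and applications to Diophantine approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a self-conformal measure $\mu$ on $\R^d$ is an average of uniformly Ahlfors $s$-regular measures if and only if $\mu(B(x,r))\ll r^s$. We find the supremum of the exponents with which the measures in such an average can decay near hyperplanes. We also prove that every affinely irreducible self-affine measure is an average of Ahlfors regular friendly measures. No separation condition is assumed. These results strengthen the disintegration theorems of Baker, and they have the following Diophantine consequences:
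\begin{enumerate}
\item The convergence theorem of Pollington and Velani holds, with an explicit exponent, for every self-conformal measure on $\R^d$ that is not carried by an analytic hypersurface.
\item Every affinely irreducible self-affine measure is strongly extremal and gives zero mass to the singular vectors.
\end{enumerate}
\end{abstract}

\section{Introduction}

The stationary measures of an overlapping iterated function system (IFS) can be very irregular. One way of working with such a measure is to write it as an average of measures that are better behaved. This technique goes back to Galicer, Saglietti, Shmerkin and Yavicoli \cite{GSSY}; see also \cite{ABS,SSS}. Baker \cite{Baker} used it to show that every non-atomic self-conformal measure is an average of uniformly doubling measures $\mu_\omega$ which satisfy
\begin{equation}\label{eq:baker}
\mu_\omega(B(y,\epsilon r)\cap B(x,r))\le C\epsilon^{\alpha}\mu_\omega(B(x,r))
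\end{equation}
for some $C,\alpha>0$ and all $x\in\supp\mu_\omega$, $y\in\R^d$, $0<r\le1$ and $\epsilon>0$. For affinely irreducible self-similar measures he showed that $B(y,\epsilon r)$ can be replaced by the $\epsilon r$-neighbourhood of a hyperplane. In both results $\alpha$ is an unspecified by-product of the construction. In this paper we determine how regular the measures $\mu_\omega$ can be made.

A \emph{disintegration} of $\mu$ is a measurable family $\{\mu_\omega\}$ of Borel probability measures, indexed by a probability space $(\Omega,\P)$, such that $\mu=\int\mu_\omega\,d\P(\omega)$. We write $W^{(\epsilon)}$ for the closed $\epsilon$-neighbourhood of an affine hyperplane $W$. A measure $\nu$ is \emph{$(C,s)$-regular} if
$$C^{-1}r^s\le \nu(B(x,r))\le Cr^s,$$
and it is \emph{$(C,\alpha)$-absolutely decaying} if
$$\nu(W^{(\epsilon r)}\cap B(x,r))\le C\epsilon^\alpha\nu(B(x,r)),$$
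in each case for all $x\in\supp\nu$, $0<r\le1$, $\epsilon>0$ and hyperplanes $W$. It is \emph{$s$-Frostman} if $\nu(B(x,r))\ll r^s$ for all $x\in\R^d$ and $r>0$.

Let $\mu$ be associated to an IFS $\{\varphi_a\}_{a\in\A}$ with invariant set $X$. For a word $\a$ let $r_\a=\diam\varphi_\a(X)$. We define
\begin{align*}
\delta(\mu)&=\sup\{\alpha\ge0:\mu(W^{(\epsilon)})\ll\epsilon^\alpha\text{ uniformly in }W,\epsilon\},\\
\kappa(\mu)&=\sup\{\alpha\ge0:\varphi_\a\mu(W^{(\epsilon r_\a)})\ll\epsilon^\alpha\text{ uniformly in }\a,W,\epsilon\}.
\end{align*}
These two numbers agree when $\mu$ is self-similar. We call $X$ \emph{flat} if $d=2$ and $X$ lies in an embedded real analytic curve (not necessarily connected), or if $d\ge3$ and $X$ lies in a sphere or a hyperplane. Our main results are the following three theorems.

\begin{thm}\label{thm:regular}
Let $\mu$ be a self-conformal measure on $\R^d$ and let $s>0$. The following are equivalent:
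\begin{enumerate}
\item $\mu$ is $s$-Frostman.
\item There exist $C>0$ and a disintegration of $\mu$ in which every $\mu_\omega$ is $(C,s)$-regular.
\end{enumerate}
Both statements hold when $s$ is sufficiently small.
\end{thm}

\begin{thm}\label{thm:decay}
Let $\mu$ be a self-conformal measure on $\R^d$.
\begin{enumerate}
\item If $\mu$ is $s$-Frostman and $0<\alpha<\min\{s,\kappa(\mu)\}$, then there exist $C>0$ and a disintegration of $\mu$ in which every $\mu_\omega$ is $(C,s)$-regular and $(C,\alpha)$-absolutely decaying.
\item If $\mu$ has a disintegration in which every $\mu_\omega$ is $(C,\alpha)$-absolutely decaying, then $\alpha\le\kappa(\mu)$.
\item $\kappa(\mu)>0$ if and only if $X$ is not flat. If $\mu$ is self-similar, this holds if and only if $\mu$ is affinely irreducible.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:affine}
Let $\mu$ be an affinely irreducible self-affine measure on $\R^d$. Then $\delta(\mu)>0$, and for every $0<s<\delta(\mu)$ there exist $C,\alpha>0$ and a disintegration of $\mu$ with the following properties:
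\begin{enumerate}
\item Every $\mu_\omega$ is $(C,s)$-regular.
\item For every $\omega$, every ball $B$ of radius at most $1$ centred in $\supp\mu_\omega$, every hyperplane $W$ and every $\epsilon>0$,
$$\mu_\omega(W^{(\epsilon H)}\cap B)\le C\epsilon^\alpha\mu_\omega(B),\qquad\text{where }H=\sup_{y\in B\cap\supp\mu_\omega}\dist(y,W).$$
\end{enumerate}
In particular every $\mu_\omega$ is friendly in the sense of \cite{KLW}.
\end{thm}

The remaining definitions are in Section \ref{sec:prelim}. We allow the weights of $\mu$ to come from any quasi-Bernoulli measure, so the theorems apply to Gibbs measures for H\"older potentials as well as to stationary measures.

A $(C,s)$-regular measure is doubling and satisfies \eqref{eq:baker} with $\alpha=s$. Conversely, \eqref{eq:baker} with $r=1$ and $y=x$ forces $\mu$ to be $\alpha$-Frostman. Theorem \ref{thm:regular} therefore upgrades doubling to Ahlfors regularity in \cite[Theorem 1.1]{Baker}, and it identifies exactly the exponents for which that theorem is true, including the endpoint.

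Every ball of radius $\epsilon$ lies in some $W^{(\epsilon)}$, so $\mu$ is $s$-Frostman for all $s<\kappa(\mu)$. Theorem \ref{thm:decay} therefore shows that $\kappa(\mu)$ is the supremum of the possible decay exponents. It sharpens \cite[Theorem 1.2]{Baker} and extends it to nonlinear systems in all dimensions, under a hypothesis that is necessary. Theorem \ref{thm:affine} removes conformality. There the quantity $H$ cannot be replaced by the radius of $B$; see Section \ref{sec:examples}. We do not decide the borderline case $\alpha=\min\{s,\kappa(\mu)\}$ of Theorem \ref{thm:decay} when $d\ge2$, and we do not claim that the exponents in Theorem \ref{thm:affine} are optimal.

The construction in \cite{Baker} selects a separated subsystem at each level, and its measures satisfy a dynamical self-similarity relation. We give up that relation. For Theorems \ref{thm:regular} and \ref{thm:decay} we also do not separate cylinders. At scale $t$ we look only at the regions whose mass is below $t^s$, and in each of them we randomly either delete the mass or raise it to about $t^s$. Since nothing is changed where the measure is already heavy, the Frostman constant does not grow from one scale to the next. The random choices are coupled by the method of Beck and Fiala \cite{BF}, so that their effect on larger scales is summable. This is what allows us to reach the endpoint in Theorem \ref{thm:regular}.

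\subsection{Diophantine approximation}
A Borel set that is null for every $\mu_\omega$ is null for $\mu$. As in \cite{Baker}, we use this to transfer Diophantine results from friendly measures to overlapping systems.

\subsubsection{$\Psi$-well approximable vectors}
For a decreasing function $\Psi:\N\to(0,\infty)$, let $W(\Psi)$ be the set of $x\in\R^d$ such that $\max_i|x_i-p_i/q|\le\Psi(q)$ for infinitely many $(p,q)\in\mathbb Z^d\times\N$. For irreducible self-similar measures, B\'enard, He and Zhang \cite{BHZ1,BHZ2} have proved the full analogue of Khintchine's theorem, and our applications add nothing in that case. See also Shao \cite{Shao} for images of self-similar measures, and Zhang \cite{Zhang} for products of self-similar measures on the line.

Less is known for general self-conformal measures. Urba\'nski \cite{Urb} proved absolute decay for Gibbs measures of irreducible conformal systems under separation and doubling hypotheses (see the formulation in \cite{DFSU}). Das, Fishman, Simmons and Urba\'nski \cite{DFSU} proved strong extremality without separation. Baker \cite{Baker} showed that in dimension one the conclusion of the following theorem of Pollington and Velani \cite{PV} holds for some $\alpha>0$.

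\begin{thm}\label{thm:PV}
Let $\nu$ be a compactly supported doubling measure on $\R^d$ which is $(C,\alpha)$-absolutely decaying. Then $\nu(W(\Psi))=0$ whenever
\begin{equation}\label{eq:PVsum}
\sum_{n=1}^\infty n^{\alpha\frac{d+1}{d}-1}\Psi(n)^\alpha<\infty.
\end{equation}
\end{thm}

We obtain this conclusion in every dimension and with an explicit exponent.

\begin{thm}
Let $\mu$ be a self-conformal measure on $\R^d$ whose invariant set is not flat. If \eqref{eq:PVsum} holds for some $0<\alpha<\kappa(\mu)$, then $\mu(W(\Psi))=0$. In particular this applies to $\Psi(n)=n^{-\frac{d+1}{d}}(\log n)^{-\beta}$ for every $\beta>1/\kappa(\mu)$. When $d=1$ one may take any $\alpha>0$ for which $\mu$ is $\alpha$-Frostman.
\end{thm}
\begin{proof}
Use Theorem \ref{thm:decay} with some $s\in(\alpha,\kappa(\mu))$ and apply Theorem \ref{thm:PV} to each $\mu_\omega$. When $d=1$ use Theorem \ref{thm:regular} instead, since an $\alpha$-regular measure on $\R$ is absolutely decaying with exponent $\alpha$.
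\end{proof}

\subsubsection{Singular vectors and strong extremality}
Let $\langle u\rangle$ be the distance from $u\in\R$ to $\mathbb Z$. A vector $x$ is \emph{singular} if for every $c>0$ and all large $t$ there is an integer $0<q<t$ with $\max_i\langle qx_i\rangle\le ct^{-1/d}$. A measure is \emph{strongly extremal} if, for almost every $x$ and every $\epsilon>0$, only finitely many $q\in\N$ satisfy $\prod_i\langle qx_i\rangle\le q^{-1-\epsilon}$. The two assertions of the next theorem are due to Kleinbock, Lindenstrauss and Weiss \cite{KLW} and to Kleinbock and Weiss \cite{KW} respectively.

\begin{thm}\label{thm:KLW}
A friendly measure on $\R^d$ is strongly extremal, and it gives zero mass to the set of singular vectors.
\end{thm}

The extremality of self-affine measures was proposed as a problem in \cite{DFSU}. These measures are in general not friendly, even when they are products \cite{Zhang}. Nevertheless we have the following.

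\begin{thm}
Let $\mu$ be an affinely irreducible self-affine measure, or a self-conformal measure whose invariant set is not flat. Then $\mu$ is strongly extremal and $\mu$-almost every vector is non-singular.
\end{thm}
\begin{proof}
A doubling absolutely decaying measure is friendly. So by Theorem \ref{thm:affine} or Theorem \ref{thm:decay}, $\mu$ is an average of friendly measures, and Theorem \ref{thm:KLW} applies to each of them.
\end{proof}

\section{Preliminaries}\label{sec:prelim}
This section fixes our setting, records some non-concentration estimates, and develops the probabilistic tools from which the disintegrations are built.

\subsection{Notation}
We write $f\ll g$ or $f=O(g)$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\ll f$. Balls are closed unless stated otherwise. The total mass of a measure $\nu$ is $|\nu|$, and $\varphi\nu$ is its image under $\varphi$. We put $\osc_Ef=\sup_Ef-\inf_Ef$. Given numbers $(z_j)$ and a set $T$ of indices we put $z(T)=\sum_{j\in T}z_j$.

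Let $\A$ be a finite alphabet. Words in $\A$, including the empty word $\emptyset$, are denoted by $\a,\b$. The length of $\a$ is $|\a|$, the cylinder it determines in $\A^\N$ is $[\a]$, and $\a^-$ is $\a$ with its last letter removed.

\subsection{Fractal Geometry}
We consider two kinds of IFS $\Phi=\{\varphi_a\}_{a\in\A}$. Following \cite{AKT}, we call $\Phi$ \emph{self-conformal} if there is a bounded open convex set $U\subset\R^d$ such that each $\varphi_a$ is an injective $C^1$ map of $U$ into a compact subset of $U$, each derivative $\varphi_a'(x)$ is an invertible similarity, $\sup_U\|\varphi_a'\|<1$, and $\varphi_a'$ is H\"older continuous with some exponent $\gamma\in(0,1]$. We call $\Phi$ \emph{self-affine} if each $\varphi_a$ is an invertible affine contraction of $\R^d$. A \emph{self-similar} IFS consists of contracting similarities and is of both kinds.

Let $X$ be the invariant set, which we assume is not a point, and let $\Pi:\A^\N\to X$ be the coding map. A self-affine IFS is \emph{affinely irreducible} if $X$ lies in no hyperplane. We only consider self-affine systems with this property. A homothety changes only the constants in our theorems, so we assume that $\diam X=1$. For $\a=a_1\ldots a_n$ let $\varphi_\a=\varphi_{a_1}\circ\cdots\circ\varphi_{a_n}$ and $X_\a=\varphi_\a(X)$, so that $r_\a=\diam X_\a$. Fix a point $x_\a\in X_\a$ for each $\a$, and a common Lipschitz constant $\theta<1$ for the maps $\varphi_a$.

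A Borel probability measure $m$ on $\A^\N$ is \emph{quasi-Bernoulli} if $m([\a])>0$ and $m([\a\b])\asymp m([\a])m([\b])$ for all $\a,\b$. We call $\mu=\Pi m$ a self-conformal, self-affine or self-similar measure according to the type of $\Phi$. When $m$ is Bernoulli this is the usual stationary measure. Let
$$\mu_\a=\Pi(m|_{[\a]})/m([\a]).$$
This is a probability measure on $X_\a$, and the quasi-Bernoulli property gives
\begin{equation}\label{eq:QB}
\mu_\a(E)\asymp\varphi_\a\mu(E)\qquad\text{for all words $\a$ and Borel sets $E$.}
\end{equation}

\begin{lemma}\label{lem:distortion}
Let $\Phi$ be self-conformal. There is a bounded open convex set $V\supset X$ such that for all words $\a,\b$ and all $x,y\in V$,
\begin{gather*}
\|\varphi_\a(x)-\varphi_\a(y)\|\asymp r_\a\|x-y\|,\qquad \|\varphi_\a'(x)\|\asymp r_\a,\qquad r_{\a\b}\asymp r_\a r_\b,\\
\|\varphi_\a'(x)-\varphi_\a'(y)\|\ll r_\a\|x-y\|^\gamma.
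\end{gather*}
\end{lemma}
\begin{proof}
The first line follows from \cite[Lemma 6.1]{AKT}. For the second, let $|\a|=n$, expand both derivatives by the chain rule, and exchange one factor at a time. By the first line, exchanging the $k$-th factor costs $O(r_\a(\theta^{n-k}\|x-y\|)^\gamma)$. Now sum over $k$.
\end{proof}

In the self-affine case let $A_\a$ be the linear part of $\varphi_\a$. Since $X$ lies in no hyperplane, $\osc_X\ell\asymp\|\nabla\ell\|$ for affine functions $\ell$, and hence $r_\a\asymp\|A_\a\|$. So in both cases, for all words $\a,\b$ and letters $a$,
\begin{equation}\label{eq:diam}
r_{\a a}\gg r_\a,\qquad r_{\a\b}\ll\theta^{|\b|}r_\a,\qquad r_\b\le\theta^{|\b|}.
\end{equation}

The next lemma isolates the argument of \cite[Proposition 3.3]{Baker}; see also \cite{FL}.

\begin{lemma}\label{lem:tree}
Let $c,q\in(0,1)$ and let $f\ge0$ be a Borel function. Suppose that each vertex $v$ of a rooted tree carries a probability measure $\nu_v$ and a number $h_v>0$, and that for every $v$:
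\begin{enumerate}
\item $\nu_v$ is a convex combination, with all coefficients at least $q$, of the measures at the children of $v$;
\item $h_{v'}\ge ch_v$ for every child $v'$ of $v$;
\item $f>ch_v$ on $\supp\nu_{v'}$ for some child $v'$ of $v$.
\end{enumerate}
Then $\nu_v(\{f\le\epsilon h_v\})\le(1-q)^{-1}\epsilon^\beta$ for all $v$ and $\epsilon>0$, where $\beta=\log(1-q)/\log c$.
\end{lemma}
\begin{proof}
It suffices to show that $\nu_v(\{f\le c^kh_v\})\le(1-q)^k$ for all $v$ and $k\ge0$. This follows by induction on $k$. For $k\ge1$ the child in the third assumption contributes nothing, and $c^kh_v\le c^{k-1}h_{v'}$ for all the other children.
\end{proof}

\begin{lemma}\label{lem:words}
Let $f:X\to[0,\infty)$ be continuous and let $h_\a>0$ satisfy
$$h_{\a a}\gg h_\a,\qquad\max_{X_\a}f\gg h_\a,\qquad\osc_{X_{\a\b}}f\ll\theta^{|\b|}h_\a$$
for all $\a,\b$ and letters $a$. Then $\mu_\a(\{f\le\epsilon h_\a\})\ll\epsilon^\beta$, where $\beta>0$ and the implied constant depend only on $\Phi$, $m$ and the three implied constants above.
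\end{lemma}
\begin{proof}
Choose $N$ so large that $\osc_{X_{\a\b}}f\le\frac12\max_{X_\a}f$ whenever $|\b|=N$. If $X_{\a\b}$ contains a point at which $f|_{X_\a}$ is maximal, then $f\gg h_\a$ on $X_{\a\b}$. Apply Lemma \ref{lem:tree} to the measures $\mu_\a$, with the words $\a\b$, $\b\in\A^N$, as the children of $\a$.
\end{proof}

We will need the following form of the Frostman condition:
\begin{equation}\label{eq:F}
\mu_\a(B(y,\epsilon r_\a))\ll\epsilon^s\qquad\text{for all }\a,\ y\in\R^d,\ \epsilon>0.
\end{equation}
The positivity statements in the next lemma are well known for many stationary measures; see \cite{FL,AG,BHZ2}.

\begin{lemma}\label{lem:frostman}
\begin{enumerate}
\item A self-conformal measure is $s$-Frostman for some $s>0$. If it is $s$-Frostman, then it satisfies \eqref{eq:F}.
\item An affinely irreducible self-affine measure has $\delta(\mu)>0$, and it satisfies \eqref{eq:F} for every $0<s<\delta(\mu)$.
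\end{enumerate}
\end{lemma}
\begin{proof}
For the first statement, apply Lemma \ref{lem:words} with $f(x)=\|x-y\|$ and $h_\a=r_\a$, noting that $\max_{X_\a}f\ge r_\a/2$. By Lemma \ref{lem:distortion} the set $X\cap\varphi_\a^{-1}(B(y,\epsilon r_\a))$ has diameter $O(\epsilon)$. So \eqref{eq:F} follows from the $s$-Frostman property and \eqref{eq:QB}.

For the second, let $\ell$ be affine with $\|\nabla\ell\|=1$, and apply Lemma \ref{lem:words} with $f=|\ell|$ and $h_\a=\|\nabla(\ell\circ\varphi_\a)\|$. Its three hypotheses follow from the invertibility of the $A_a$, from affine irreducibility, and from $r_\b\le\theta^{|\b|}$, respectively. Taking $\a=\emptyset$ gives $\delta(\mu)>0$. Now choose a unit vector $e$ with $\|A_\a^Te\|=\|A_\a\|$. The ball $B(y,\epsilon r_\a)$ lies in the slab $\{x:|e\cdot(x-y)|\le\epsilon r_\a\}$, whose preimage under $\varphi_\a$ is a slab of width $2\epsilon r_\a/\|A_\a\|\ll\epsilon$. Together with \eqref{eq:QB} this gives \eqref{eq:F}.
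\end{proof}

\subsection{A general disintegration framework}
Given $\lambda\in(0,1)$, let $t_n=\lambda^n$, $\Lambda_0=\{\emptyset\}$, and
$$\Lambda_n=\{\a:r_\a\le t_n<r_{\a^-}\}\qquad(n\ge1).$$
By \eqref{eq:diam} we have $r_\a\asymp t_n$ for $\a\in\Lambda_n$, with constants independent of $\lambda$. A \emph{level $n$ combination} is a sum $\sum_{\a\in\Lambda_n}c_\a\mu_\a$ with $c_\a\ge0$; the coefficients are part of the data. For $\a\in\Lambda_n$ we have
\begin{equation}\label{eq:refine}
\mu_\a=\sum_{\b:\,\a\b\in\Lambda_{n+1}}\frac{m([\a\b])}{m([\a])}\,\mu_{\a\b},
\end{equation}
so a level $n$ combination can be rewritten as a level $n+1$ combination. Our disintegrations come from randomly changing the coefficients after each such refinement.

\begin{prop}\label{prop:martingale}
Let $(\nu_n)_{n\ge0}$ be a martingale of random measures on $X$, defined on a probability space $(\Omega,\P_0)$, with $\nu_0=\mu$ and $1/2\le|\nu_n|\le2$. Then $\nu_n$ almost surely converges weakly to a measure $\nu$, and the measures $\mu_\omega=\nu/|\nu|$ form a disintegration of $\mu$ with respect to $d\P=|\nu|\,d\P_0$.
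\end{prop}
\begin{proof}
For $f\in C(X)$ the sequence $\int f\,d\nu_n$ is a bounded martingale. Using a countable dense set of functions we get almost sure weak convergence, and we discard the exceptional null set. Bounded convergence gives $\E\int f\,d\nu=\int f\,d\mu$ for all $f\in C(X)$. In particular $\E|\nu|=1$, so $\P$ is a probability measure, and $\int\mu_\omega\,d\P=\E\nu=\mu$.
\end{proof}

The random changes will be supplied by two lemmas. The first is randomised rounding, in which the mean is corrected by dividing by inclusion probabilities as in \cite{HT}.

\begin{lemma}\label{lem:round}
Let $G$ be a finite set, let $z\in(0,1]^G$, and let $\T$ be a non-empty family of subsets of $G$. There is a random vector $Z$, taking finitely many values, such that $\E Z=z$, each $Z_j$ lies in $\{0\}\cup[1,2]$, and
$$Z(T)\le4z(T)+2\log(2\#\T)+2\qquad\text{for all }T\in\T.$$
\end{lemma}
\begin{proof}
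Let $\xi_j\in\{0,1\}$ be independent with means $z_j$. Since $\E e^{\xi(T)}\le e^{2z(T)}$, Markov's inequality shows that with probability at least $1/2$ we have $\xi(T)\le2z(T)+\log(2\#\T)$ for all $T\in\T$. Let $E$ be the event that $\xi(T)\le2z(T)+\log(2\#\T)+1$ for all $T\in\T$. Setting one coordinate equal to $1$ increases each $\xi(T)$ by at most $1$, so $\pi_j:=\Pr(E\mid\xi_j=1)\ge1/2$. Take $Z_j=\xi_j\mathbf 1_E/\pi_j$.
\end{proof}

The second is a version of the Beck--Fiala theorem \cite{BF} with prescribed marginals, and its proof is their argument. Related vector and mean-preserving versions appear in \cite{BG,Bansal}.

\begin{lemma}\label{lem:couple}
Let $I$ and $J$ be finite sets and let $K>0$. For $j\in J$ let $\pi_j$ be a probability measure on a finite set $O_j$, and let $Y_j:O_j\to\R^I$ have mean zero. Put $w_{ij}=\max_{o\in O_j}|Y_j(o)_i|$, and suppose that $\sum_iw_{ij}\le K$ for every $j$. Then there is a probability measure on $\prod_jO_j$, with marginals $\pi_j$, under which almost surely
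$$\Big|\sum_jY_j(o_j)_i\Big|\le2K\qquad\text{for all }i\in I.$$
\end{lemma}
\begin{proof}
We define a random walk on tuples $(p_j)_{j\in J}$ of probability measures, starting from $(\pi_j)$. Let $U$ be the set of $j$ for which $p_j$ is not a point mass. Call $i$ \emph{active} if $\sum_{j\in U}w_{ij}>K$. If $U\ne\emptyset$, then fewer than $\#U$ indices are active, because $\sum_i\sum_{j\in U}w_{ij}\le K\#U$. For each $j\in U$ choose distinct points $o_j,o_j'\in\supp p_j$. There is then a non-zero $v\in\R^U$ with
$$\sum_{j\in U}v_j\big(Y_j(o_j)_i-Y_j(o_j')_i\big)=0\qquad\text{for every active }i.$$
The set of $\tau$ for which all the measures $p_j+\tau v_j(\delta_{o_j}-\delta_{o_j'})$ are non-negative is a compact interval with $0$ in its interior. Move to one of its two endpoints, with probabilities chosen so that $\E\tau=0$.

Each step decreases $\sum_j\#\supp p_j$, so after boundedly many steps every $p_j$ is a point mass. The walk is a martingale, so the resulting random point of $\prod_jO_j$ has marginals $\pi_j$. The quantity $\sum_j\int(Y_j)_i\,dp_j$ stays equal to $0$ while $i$ is active. From the first moment at which $i$ is inactive, only the terms with $j$ in the current set $U$ can change. Their total change is at most $\sum_{j\in U}2w_{ij}\le2K$.
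\end{proof}

\section{Proofs of Theorems \ref{thm:regular}, \ref{thm:decay} and \ref{thm:affine}}
We first give the construction that underlies Theorems \ref{thm:regular} and \ref{thm:decay}, and then deduce these theorems. Theorem \ref{thm:affine} needs a different construction, which we give last.

\subsection{Rounding the light cubes}

\begin{prop}\label{prop:main}
Let $0\le\beta<s$. Suppose that $\mu$ satisfies \eqref{eq:F} and
\begin{equation}\label{eq:Dhyp}
\mu_\a(W^{(\epsilon r_\a)})\ll\epsilon^\beta\qquad\text{for all }\a,W,\epsilon.
\end{equation}
Then $\mu$ has a disintegration into $(C,s)$-regular measures for some $C$. If $0<\alpha<\beta$, these measures can also be taken to be $(C,\alpha)$-absolutely decaying.
\end{prop}

Note that \eqref{eq:Dhyp} always holds with $\beta=0$. Let $\lambda$ be the reciprocal of a large integer. Until the last step of the proof, \emph{implied constants do not depend on $\lambda$}.

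Let $\D_n$ be the standard partition of $\R^d$ into half-open cubes of side $t_n$. For $Q\in\D_n$ let $3Q$ be the closed concentric cube of side $3t_n$. Two cubes of $\D_n$ are \emph{neighbours} if their centres are within $6t_n$ of each other in the supremum norm. In particular every cube is its own neighbour. For a level $n$ combination $\nu=\sum c_\a\mu_\a$ and $Q\in\D_n$ let
$$\nu^Q=\sum_{\a\in\Lambda_n:\,x_\a\in Q}c_\a\mu_\a.$$
Then $\nu=\sum_Q\nu^Q$, and $\nu^Q$ is supported in $3Q$. By \eqref{eq:F} and \eqref{eq:Dhyp}, for all $y$, $W$ and $u>0$,
\begin{equation}\label{eq:cube}
\nu^Q(B(y,u))\ll|\nu^Q|(u/t_n)^s,\qquad\nu^Q(W^{(u)})\ll|\nu^Q|(u/t_n)^\beta.
\end{equation}

Let $L=9\sqrt d+1$. For $n\ge1$ and $P\in\D_{n-1}$, fix a set $\W_P$ of $O(\lambda^{-d})$ hyperplanes such that for every hyperplane $W$ there is $W'\in\W_P$ with
\begin{equation}\label{eq:net}
P\cap W^{(Lt_n)}\subset W'^{((L+1)t_n)}.
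\end{equation}
Such a set is obtained by discretising unit normals at a scale comparable to $\lambda$, and offsets from the centre of $P$ at a scale comparable to $t_n$.

\paragraph{The construction.}
Let $\nu_0=\mu$. Suppose that $n\ge1$ and that a level $n-1$ combination $\nu_{n-1}$ has been chosen. Use \eqref{eq:refine} to rewrite it as a level $n$ combination $\tilde\nu$, and put
$$z_Q=|\tilde\nu^Q|/t_n^s\qquad(Q\in\D_n).$$
Call $Q$ \emph{light} if $z_Q>0$ and $z_{Q'}<1$ for every neighbour $Q'$ of $Q$. For each $P\in\D_{n-1}$, partition the light cubes contained in $P$ into \emph{blocks} $G$, so that $z(G)\le2\lambda^{-\beta}$ for every block and $z(G)\ge\lambda^{-\beta}$ for all blocks in $P$ but at most one. This can be done greedily, since light cubes have $z_Q<1$.

For a block $G$ in $P$, let $\T_G$ consist of $G$ itself and the sets
$$\{Q\in G:Q\subset W'^{((L+1)t_n)}\},\qquad W'\in\W_P.$$
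Lemma \ref{lem:round} gives a random vector $(Z_Q)_{Q\in G}$ with $\E Z_Q=z_Q$, $Z_Q\in\{0\}\cup[1,2]$, and
\begin{equation}\label{eq:block}
Z(T)\le4z(T)+O(\log(1/\lambda))\qquad(T\in\T_G).
\end{equation}
The signed measure $\Delta_G=\sum_{Q\in G}(Z_Q/z_Q-1)\tilde\nu^Q$ has mean zero and is supported in $3P$. By \eqref{eq:block} with $T=G$, its total variation is at most
$$(Z(G)+z(G))t_n^s\ll\eta\, t_{n-1}^s,\qquad\text{where }\eta=\lambda^{s-\beta}\log(1/\lambda).$$

We now couple the blocks. Let $I$ be the set of pairs $(k,R)$ with $0\le k<n$, $R\in\D_k$ and $3R\cap X\neq\emptyset$, and define
$$(Y_G)_{(k,R)}=2^{k-n}\Delta_G(3R).$$
For each $k<n$, at most $7^d$ cubes $R\in\D_k$ satisfy $3R\cap3P\ne\emptyset$. So Lemma \ref{lem:couple} applies with $K\ll\eta t_{n-1}^s$. We choose the vectors $(Z_Q)_{Q\in G}$ for all the blocks according to the resulting coupling, and we put $Z_Q=z_Q$ for all cubes that are not light. Finally we define the level $n$ combination
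$$\nu_n=\sum_{Q:\,z_Q>0}\frac{Z_Q}{z_Q}\,\tilde\nu^Q=\nu_{n-1}+\sum_G\Delta_G.$$
We call this passage from $\nu_{n-1}$ to $\nu_n$ \emph{stage $n$}.

The sequence $(\nu_n)$ is a martingale, $\supp\nu_n\subset\supp\nu_{n-1}$, and $|\nu_n^Q|=Z_Qt_n^s$. For $k<n$ and $R\in\D_k$ the coupling gives
$$|\nu_n(3R)-\nu_{n-1}(3R)|\ll2^{n-k}\eta\,t_{n-1}^s=\eta\,2^{n-k}\lambda^{s(n-k-1)}t_k^s.$$
If $\lambda^s\le1/8$ then $2^{n-k}\lambda^{s(n-k-1)}\le8\cdot4^{k-n}$. Moreover $\eta\to0$ as $\lambda\to0$. So for all small $\lambda$ the left hand side is at most $4^{k-n}t_k^s$. Summing over the stages, we obtain
\begin{equation}\label{eq:stable}
|\nu_n(3R)-\nu_k(3R)|\le t_k^s/3\qquad(n\ge k\ge0,\ R\in\D_k).
\end{equation}

The next three lemmas hold for every outcome of the construction.

\begin{lemma}\label{lem:upper}
For all $n\ge k\ge0$ and $R\in\D_k$ we have $\nu_n(3R)\ll t_k^s$.
\end{lemma}
\begin{proof}
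By \eqref{eq:stable} we may assume that $n=k$. Stage $j$ can change the mass of $3R$ only if some light cube $Q\in\D_j$ has $3Q\cap3R\ne\emptyset$. If there is no such stage $j\le k$, then $\nu_k(3R)=\mu(3R)\ll t_k^s$ by \eqref{eq:F}.

Otherwise let $j\le k$ be the last such stage, and let $Q$ be a corresponding light cube. Then $\nu_k(3R)=\nu_j(3R)$. Since $3R$ has side at most $3t_j$, every $Q'\in\D_j$ with $3Q'\cap3R\ne\emptyset$ is a neighbour of $Q$. There are at most $13^d$ such cubes. Each has $z_{Q'}<1$ because $Q$ is light, and hence $Z_{Q'}\le2$. By \eqref{eq:cube},
$$\nu_j(3R)=\sum_{Q'}\nu_j^{Q'}(3R)\ll t_j^s(t_k/t_j)^s=t_k^s.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:lower}
For all $k\ge0$ and $y\in\supp\nu_k$ there is $R\in\D_k$ with $|\nu_k^R|\ge t_k^s$ and $3R\subset B(y,9\sqrt d\,t_k)$.
\end{lemma}
\begin{proof}
If $k=0$, take the cube containing $x_\emptyset$. If $k\ge1$, then $y\in3Q$ for some $Q\in\D_k$ with $Z_Q>0$. If $Q$ is light then $Z_Q\ge1$, and we take $R=Q$. If $Q$ is not light, then it has a neighbour $R$ with $z_R\ge1$. This $R$ is not light, so $Z_R=z_R\ge1$. In both cases every point of $3R$ is within $9t_k$ of $y$ in the supremum norm.
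\end{proof}

\begin{lemma}\label{lem:cover}
For all $n\ge1$, $x\in\R^d$ and hyperplanes $W$, the set
$$\supp\nu_n\cap B(x,t_{n-1})\cap W^{(t_n)}$$
can be covered by $O(\lambda^{\beta-s}\log(1/\lambda))$ balls of radius $t_n$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:lower}, for each $y$ in this set there is $R\in\D_n$ with $Z_R\ge1$ and $R\subset B(y,9\sqrt d\,t_n)$. It suffices to count these cubes $R$. They lie in $W^{(Lt_n)}$, and they are contained in $O(1)$ cubes $P\in\D_{n-1}$. Fix one such $P$, choose $W'$ as in \eqref{eq:net}, and let
$$T=\{Q\in\D_n:Q\subset P\cap W'^{((L+1)t_n)}\}.$$
The number of our cubes inside $P$ is at most $Z(T)$. Let $N_P$ be the number of blocks in $P$. Summing \eqref{eq:block} over these blocks, and using $Z_Q=z_Q$ for the other cubes, we get
$$Z(T)\le4z(T)+O(N_P\log(1/\lambda)).$$
By the choice of the blocks and Lemma \ref{lem:upper},
$$N_P\le1+\lambda^\beta\,\nu_{n-1}(3P)/t_n^s\ll\lambda^{\beta-s}.$$
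For $Q\in T$ the measure $\tilde\nu^Q$ is supported in $3P\cap W'^{(L't_n)}$, where $L'=L+1+\sqrt d$. There are $O(1)$ cubes $P'\in\D_{n-1}$ with $3P'\cap3P\ne\emptyset$, and each has $|\nu_{n-1}^{P'}|\le\nu_{n-1}(3P')\ll t_{n-1}^s$. Hence \eqref{eq:cube} at level $n-1$ gives
$$z(T)\,t_n^s\le\sum_{P'}\nu_{n-1}^{P'}\big(W'^{(L't_n)}\big)\ll\lambda^\beta t_{n-1}^s.$$
Thus $z(T)\ll\lambda^{\beta-s}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Fix $\lambda$ so small that \eqref{eq:stable} holds. If we are given $0<\alpha<\beta$, we also require the number of balls in Lemma \ref{lem:cover} to be at most $\lambda^{\alpha-s}$. From now on constants may depend on $\lambda$, but not on the random choices.

Applying \eqref{eq:stable} to the cube of $\D_0$ that contains $x_\emptyset$ gives $2/3\le|\nu_n|\le4/3$. So Proposition \ref{prop:martingale} applies, and it suffices to prove the required estimates for the limit $\nu$. Note that $\supp\nu\subset\supp\nu_k$ for every $k$.

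An open ball of radius $2t_k$ is covered by $O(1)$ cubes of $\D_k$. Lemma \ref{lem:upper} and weak convergence therefore give
\begin{equation}\label{eq:limitupper}
\nu(B(x,t_k))\ll t_k^s\qquad(x\in\R^d,\ k\ge0).
\end{equation}
Let $y\in\supp\nu$, and let $R$ be as in Lemma \ref{lem:lower}. By \eqref{eq:stable} we have $\nu_n(3R)\ge2t_k^s/3$ for all $n\ge k$. Since $3R$ is closed, $\nu(B(y,9\sqrt d\,t_k))\ge2t_k^s/3$. Consecutive scales have the fixed ratio $\lambda$, so $\nu$ is $(C,s)$-regular for a uniform $C$.

Now suppose that $0<\alpha<\beta$. Since $W^{(t_n)}\subset W^{(t_{n-1})}$, induction on $n$ using Lemma \ref{lem:cover} shows that for $n\ge k$ the set $\supp\nu\cap B(x,t_k)\cap W^{(t_n)}$ is covered by at most $\lambda^{(\alpha-s)(n-k)}$ balls of radius $t_n$. By \eqref{eq:limitupper},
$$\nu(B(x,t_k)\cap W^{(t_n)})\ll\lambda^{(\alpha-s)(n-k)}t_n^s=\lambda^{\alpha(n-k)}t_k^s.$$
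Given $x\in\supp\nu$ and $r,\epsilon\in(0,1]$, choose $k\le n$ with $t_{k+1}<r\le t_k$ and $t_{n+1}<\epsilon r\le t_n$. Then
$$\nu(B(x,r)\cap W^{(\epsilon r)})\ll\epsilon^\alpha r^s\ll\epsilon^\alpha\nu(B(x,r)).$$
The case $\epsilon>1$ is trivial.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:regular} and \ref{thm:decay}}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
If $\mu$ is $s$-Frostman, then \eqref{eq:F} holds by Lemma \ref{lem:frostman}. Proposition \ref{prop:main} with $\beta=0$ then gives the disintegration. Conversely, suppose that every $\mu_\omega$ is $(C,s)$-regular, and let $r\le1/2$. If $B(x,r)$ contains a point $y\in\supp\mu_\omega$, then $\mu_\omega(B(x,r))\le\mu_\omega(B(y,2r))\le C(2r)^s$. Otherwise $\mu_\omega(B(x,r))=0$. Integrating over $\omega$ shows that $\mu$ is $s$-Frostman. The last assertion is part of Lemma \ref{lem:frostman}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
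For statement 1, choose $\beta$ with $\alpha<\beta<\min\{s,\kappa(\mu)\}$. Then \eqref{eq:F} holds by Lemma \ref{lem:frostman} and \eqref{eq:Dhyp} holds by \eqref{eq:QB}, so Proposition \ref{prop:main} applies.

For the other two statements we pull hyperplanes back by the maps $\varphi_\a$. Write $W=\{\ell=0\}$ with $\ell$ affine and $\|\nabla\ell\|=1$, and let $F=F_{\a,W}=(\ell\circ\varphi_\a)/r_\a$. Then
$$\varphi_\a\mu(W^{(\epsilon r_\a)})=\mu(\{|F|\le\epsilon\}).$$
By conformality and Lemma \ref{lem:distortion} we have, uniformly in $\a$ and $W$,
\begin{equation}\label{eq:grad}
\|\nabla F(x)\|\asymp1,\qquad\|\nabla F(x)-\nabla F(y)\|\ll\|x-y\|^\gamma\qquad(x,y\in V).
\end{equation}

\emph{Statement 2.} Almost every $\mu_\omega$ is supported in $X$. Let $\nu$ be one such measure, and put $g(\epsilon)=\nu(\{|F|\le\epsilon\})$. For small $\epsilon$ let $\rho=\epsilon^{1/(1+\gamma)}\ge\epsilon$, and let $\{x_i\}$ be a maximal $\rho$-separated subset of $\supp\nu\cap\{|F|\le\epsilon\}$. The balls $B(x_i,\rho)$ cover this set with bounded overlap. If $y\in X\cap B(x_i,\rho)$ and $|F(y)|\le\epsilon$, then \eqref{eq:grad} and the convexity of $V$ give
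$$|\nabla F(x_i)\cdot(y-x_i)|\le2\epsilon+O(\rho^{1+\gamma})\ll\epsilon.$$
So $y$ is within $O(\epsilon)$ of a hyperplane that depends only on $i$. Also $|F|\ll\rho$ on $X\cap B(x_i,\rho)$. Absolute decay now yields
$$g(\epsilon)\ll(\epsilon/\rho)^\alpha\sum_i\nu(B(x_i,\rho)),\qquad\text{and so}\qquad g(\epsilon)\le K(\epsilon/\rho)^\alpha g(K\rho),$$
where $K\ge2$ is independent of $\nu,\a,W$ and $\epsilon$. For $0<\beta<\alpha$ this can be written as
$$\frac{g(\epsilon)}{\epsilon^\beta}\le K^{1+\beta}(\epsilon/\rho)^{\alpha-\beta}\,\frac{g(K\rho)}{(K\rho)^\beta}.$$
Since $\epsilon/\rho\to0$ as $\epsilon\to0$, there is a uniform $\epsilon_0>0$ such that $K^{1+\beta}(\epsilon/\rho)^{\alpha-\beta}\le1$ for $\epsilon\le\epsilon_0$. As $K\rho\ge2\epsilon$, we can iterate until the argument of $g$ exceeds $\epsilon_0$. This gives $g(\epsilon)\le(\epsilon/\epsilon_0)^\beta$ for all $\epsilon$. Integrating over $\omega$ shows that $\kappa(\mu)\ge\beta$, and hence $\kappa(\mu)\ge\alpha$.

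\emph{Statement 3.} The geometric condition here is of the same kind as that in \cite{Urb}. When $d=1$ hyperplanes are points, and $\kappa(\mu)>0$ by Lemma \ref{lem:frostman}. Let $d\ge2$.

Suppose that $X$ is flat. Fix $x\in X$, and let $W$ be the tangent hyperplane at $x$ to the hypersurface containing $X$. If $\a_n$ is the prefix of length $n$ of a coding of $x$, then $X_{\a_n}\subset W^{(\epsilon_nr_{\a_n})}$ with $\epsilon_n\to0$. Hence $\kappa(\mu)=0$.

Suppose that $X$ is not flat. We claim that $\max_X|F_{\a,W}|\gg1$ uniformly in $\a$ and $W$. Granting this, Lemma \ref{lem:words} with $f=\dist(\cdot,W)$ and $h_\a=r_\a$, together with \eqref{eq:QB}, gives $\kappa(\mu)>0$. If the claim fails, there are functions $F_n=F_{\a_n,W_n}$ tending to $0$ uniformly on $X$.

If $d=2$, then each $\varphi_{\a_n}$ is holomorphic or antiholomorphic, so $F_n$ is harmonic on $V$. By \eqref{eq:grad} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^1(V)$ to a harmonic function with nowhere vanishing gradient. Its zero set is an embedded analytic curve containing $X$, which is a contradiction.

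If $d\ge3$, then each $\varphi_{\a_n}$ is the restriction of a M\"obius transformation, by Liouville's theorem. So $\{F_n=0\}$ lies in the zero set of a polynomial $u_n\|x\|^2+v_n\cdot x+w_n$, where $(u_n,v_n,w_n)$ is a unit vector. By \eqref{eq:grad}, for large $n$ every $x\in X$ is within $O(|F_n(x)|)$ of $\{F_n=0\}$, as one sees by moving from $x$ in the direction $\pm\nabla F_n(x)$. Passing to a subsequence, we obtain a non-zero polynomial of the same form that vanishes on $X$. Thus $X$ lies in a sphere or a hyperplane, which is again a contradiction.

Finally, if $\mu$ is self-similar then $\kappa(\mu)=\delta(\mu)$. This number is zero if $X$ lies in a hyperplane, and otherwise it is positive by Lemma \ref{lem:frostman}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}
Let $\mu$ be an affinely irreducible self-affine measure. We know from Lemma \ref{lem:frostman} that $\delta(\mu)>0$. Fix $0<s<\tau<\delta(\mu)$. Cylinders of the same diameter may now have very different shapes, so we must arrange that each ball sees essentially one cylinder. We will separate the cylinders in the Euclidean metric, while spreading the children of each cylinder in the affine coordinates of that cylinder. For a non-constant affine function $\ell$ we write $h_\a(\ell)=\|\nabla(\ell\circ\varphi_\a)\|$.

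\begin{lemma}\label{lem:sample}
There is $c_1\in(0,1)$ such that the following holds for all sufficiently small $\lambda$. Let $n\ge0$ and $\a\in\Lambda_n$, and let $N$ be an integer with $\lambda^{-s}/4\le N\le5\lambda^{-s}$. Then $\mu_\a$ is a finite convex combination of probability measures $\sum_{\b\in S}q_\b\mu_{\a\b}$, where $\a\b\in\Lambda_{n+1}$ for all $\b\in S$, and:
\begin{enumerate}
\item $\dist(X_{\a\b},X_{\a\b'})>t_{n+1}$ for distinct $\b,\b'\in S$;
\item $1/(2N)\le q_\b\le4/N$ for all $\b\in S$;
\item for every non-constant affine $\ell$ there is $\b\in S$ with $|\ell|>c_1h_\a(\ell)$ on $X_{\a\b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:QB} and $\delta(\mu)>0$, we can choose $c_1$ so that $\mu_\a(\varphi_\a(W^{(3c_1)}))\le1/4$ for all $\a$ and $W$. Choose a finite set $\W$ of hyperplanes such that for every $W$ there is $W'\in\W$ with $X\cap W^{(c_1)}\subset W'^{(2c_1)}$. Neither $c_1$ nor $\W$ depends on $\lambda$.

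Let $\mathcal B=\{\b:\a\b\in\Lambda_{n+1}\}$ and $p_\b=m([\a\b])/m([\a])$. For $\b\in\mathcal B$ we have $r_{\a\b}\asymp\lambda r_\a$. So for small $\lambda$, \eqref{eq:diam} gives
\begin{equation}\label{eq:length}
|\b|\asymp\log(1/\lambda)\qquad\text{and}\qquad r_\b\le c_1.
\end{equation}
For $W'\in\W$ let $T_{W'}=\{\b\in\mathcal B:X_\b\subset W'^{(3c_1)}\}$. By the choice of $c_1$ we have $p(T_{W'})\le1/4$. Say that $\b,\b'\in\mathcal B$ are \emph{close} if $\dist(X_{\a\b},X_{\a\b'})\le t_{n+1}$. By Lemma \ref{lem:frostman}, the words close to a given $\b$ have total probability at most
$$\mu_\a(B(x_{\a\b},3t_{n+1}))\ll\lambda^\tau.$$

Sample $\b_1,\ldots,\b_N$ independently according to $p$. Call an index $i$ \emph{isolated} if $\b_i$ is not close to $\b_j$ for any $j\ne i$. Let $E$ be the event that at least $N/2$ indices are isolated and that, for each $W'\in\W$, fewer than $N/2$ indices satisfy $\b_i\in T_{W'}$.

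Condition on $\b_1=\b$. Any given index fails to be isolated with probability $O(N\lambda^\tau)=O(\lambda^{\tau-s})$. By Markov's inequality, the first requirement in $E$ fails with probability $O(\lambda^{\tau-s})$. By Chebyshev's inequality, the second fails with probability $O(1/N)$. So for small $\lambda$, uniformly in $n$, $\a$ and $\b$,
$$\pi_\b:=\Pr(E\text{ holds and $1$ is isolated}\mid\b_1=\b)\ge1/2.$$
Define the random measure
$$\Theta=\mathbf 1_E\sum_{i\text{ isolated}}\frac{\mu_{\a\b_i}}{N\pi_{\b_i}}.$$
By symmetry and \eqref{eq:refine} we have $\E\Theta=\sum_\b p_\b\mu_{\a\b}=\mu_\a$. On $E$ the coefficients of $\Theta$ lie in $[1/N,2/N]$, and $1/2\le|\Theta|\le2$. Hence $\mu_\a$ is a convex combination of the measures $\Theta/|\Theta|$ that arise on $E$, and these have the first two properties.

For the third, let $W=\{\ell\circ\varphi_\a=0\}$ and take the corresponding $W'\in\W$. On $E$ there is an isolated $i$ with $\b_i\notin T_{W'}$. If $X_{\b_i}$ met $W^{(c_1)}$, then \eqref{eq:length} would give $X_{\b_i}\subset W'^{(3c_1)}$, which is false. So $|\ell\circ\varphi_\a|>c_1h_\a(\ell)$ on $X_{\b_i}$.
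\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
Fix $\lambda$ as in Lemma \ref{lem:sample} with $\lambda^{-s}\ge4$. Constants may now depend on $\lambda$. We construct random sets $S_n\subset\Lambda_n$ and probability measures $\nu_n=\sum_{\a\in S_n}M_\a\mu_\a$ with
\begin{equation}\label{eq:mass}
t_n^s/4\le M_\a\le4t_n^s\qquad(\a\in S_n).
\end{equation}
Start with $S_0=\{\emptyset\}$ and $M_\emptyset=1$. Given $\a\in S_n$, let $N=\lceil M_\a/t_{n+1}^s\rceil$. Then $\lambda^{-s}/4\le N\le5\lambda^{-s}$ and $t_{n+1}^s/2\le M_\a/N\le t_{n+1}^s$. Choose $(S,q)$ at random according to the convex combination in Lemma \ref{lem:sample}. Put the words $\a\b$, $\b\in S$, into $S_{n+1}$, and give them the masses $M_{\a\b}=M_\a q_\b$. The second property in Lemma \ref{lem:sample} shows that \eqref{eq:mass} persists. The sequence $(\nu_n)$ is a martingale, so Proposition \ref{prop:martingale} gives a disintegration of $\mu$ into the limit measures $\nu$.

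By induction, the sets $X_\a$ with $\a\in S_n$ are at distance more than $t_n$ from each other. They cover $\supp\nu$, and $\nu(X_\a)=M_\a$. If $\a\in S_n$ and $x\in X_\a\cap\supp\nu$, then
\begin{equation}\label{eq:ballcyl}
B(x,t_n)\cap\supp\nu=X_\a\cap\supp\nu.
\end{equation}
Together with \eqref{eq:mass}, this proves that $\nu$ is $(C,s)$-regular for a uniform $C$.

Let $W=\{\ell=0\}$ with $\|\nabla\ell\|=1$. We apply Lemma \ref{lem:tree} to the tree of chosen words, with $f=|\ell|$, the numbers $h_\a=h_\a(\ell)$, and the measures $\nu|_{X_\a}/M_\a$. Its first hypothesis holds with $q=\lambda^s/10$. The second holds with a uniform $c\le c_1$, because the words $\b$ have bounded length by \eqref{eq:length}. The third is the last property in Lemma \ref{lem:sample}. So there is a uniform $\alpha>0$ such that
\begin{equation}\label{eq:affinedecay}
\nu(X_\a\cap\{|\ell|\le\epsilon h_\a\})\ll\epsilon^\alpha M_\a\qquad(\a\in S_n,\ \epsilon>0).
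\end{equation}

Let $B=B(x,r)$ with $x\in\supp\nu$ and $t_{n+1}<r\le t_n$, and let $\a\in S_n$ be the word with $x\in X_\a$. By \eqref{eq:ballcyl} we have $B\cap\supp\nu\subset X_\a$, and by regularity $\nu(B)\gg M_\a$. Let $H$ be as in the theorem. We may assume that $\epsilon\le1/2$. If $H\le2h_\a$, then \eqref{eq:affinedecay} gives
$$\nu(B\cap W^{(\epsilon H)})\ll\epsilon^\alpha M_\a\ll\epsilon^\alpha\nu(B).$$
If $H>2h_\a$, then $\osc_{X_\a}\ell\le h_\a<H/2$. So $|\ell|>H/2$ on $X_\a$, and $\nu(B\cap W^{(\epsilon H)})=0$. This proves statement 2. Letting $\epsilon\to0$ shows that hyperplanes are $\nu$-null. Thus $\nu$ is doubling, non-planar and decaying, which is the definition of friendly.
\end{proof}

\section{Examples}\label{sec:examples}
The first two examples illustrate Theorem \ref{thm:regular}. The last two show limits to how far our results can be extended.

\begin{example}
Let $\mu$ be the self-similar measure for $\{x/2,(x+1)/2\}$ with weights $p_0<p_1$. It is shown in \cite[Section 4]{Baker} that $\mu$ is not absolutely decaying. The largest mass of a dyadic interval of length $2^{-n}$ is $p_1^n$. So $\mu$ is an average of uniformly $s$-regular measures if and only if $s\le-\log p_1/\log2$. This threshold is attained, and it is strictly smaller than the Hausdorff dimension of $\mu$.
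\end{example}

\begin{example}
Shmerkin \cite{Shm} proved that, for all parameters in $(1/2,1)$ outside a set of Hausdorff dimension zero, the Bernoulli convolution is $s$-Frostman for every $s<1$. These measures are therefore averages of uniformly $s$-regular measures for every $s<1$. For any parameter, the Bernoulli convolution is an average of uniformly $1$-regular measures if and only if it has a bounded density.
\end{example}

\begin{example}
Theorem \ref{thm:regular} fails for general measures. Let $\mu$ be the law of $\sum_jb_j2^{-j}$, where $b_j=0$ if $n^3<j\le n^3+n$ for some $n\in\N$, and the other digits are independent and uniform in $\{0,1\}$. Only $O(j^{2/3})$ of the first $j$ digits are fixed, so $\mu$ is $s$-Frostman for every $s<1$. However, the part of $\supp\mu$ inside a ball of radius $2^{-n^3}$ is covered by four intervals of length $2^{-n^3-n}$. So $\supp\mu$ carries no Ahlfors regular measure of positive dimension.
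\end{example}

\begin{example}
The maps
$$\varphi_0(x,y)=\Big(\frac x2,\frac y4\Big),\qquad\varphi_1(x,y)=\Big(\frac{x+1}2,\frac{2x+y+1}4\Big)$$
form an affinely irreducible self-affine IFS with invariant set $X=\{(x,x^2):0\le x\le1\}$. If $W$ is the tangent line at $z\in X$, then $X\cap B(z,r)\subset W^{(r^2)}$. So no probability measure on $X$ is absolutely decaying, and ``friendly'' cannot be strengthened to absolute decay in Theorem \ref{thm:affine}.
\end{example}

\begin{thebibliography}{99}
\bibitem{ABS} A. Algom, S. Baker, P. Shmerkin, \emph{On normal numbers and self-similar measures}, Adv. Math. 399 (2022).
\bibitem{AKT} J. Angelevska, A. K\"aenm\"aki, S. Troscheit, \emph{Self-conformal sets with positive Hausdorff measure}, Bull. Lond. Math. Soc. 52 (2020); arXiv:1803.09113.
\bibitem{AG} R. Aoun, Y. Guivarc'h, \emph{Random matrix products when the top Lyapunov exponent is simple}, J. Eur. Math. Soc. 22 (2020); arXiv:1705.09593.
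\bibitem{Baker} S. Baker, \emph{Disintegration results for fractal measures and applications to Diophantine approximation}, arXiv:2501.09599.
\bibitem{Bansal} N. Bansal, \emph{On a generalization of iterated and randomized rounding}, Proceedings of STOC 2019.
\bibitem{BG} I. B\'ar\'any, V. S. Grinberg, \emph{On some combinatorial questions in finite-dimensional spaces}, Linear Algebra Appl. 41 (1981), 1--9.
\bibitem{BF} J. Beck, T. Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. 3 (1981), 1--8.
\bibitem{BHZ1} T. B\'enard, W. He, H. Zhang, \emph{Khintchine dichotomy for self-similar measures}, J. Amer. Math. Soc. 39 (2026), 587--623.
\bibitem{BHZ2} T. B\'enard, W. He, H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.
\bibitem{DFSU} T. Das, L. Fishman, D. Simmons, M. Urba\'nski, \emph{Extremality and dynamically defined measures, part II: Measures from conformal dynamical systems}, Ergodic Theory Dynam. Systems 41 (2021); arXiv:1508.05592.
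\bibitem{FL} D.-J. Feng, K.-S. Lau, \emph{Multifractal formalism for self-similar measures with weak separation condition}, J. Math. Pures Appl. 92 (2009), 407--428.
\bibitem{GSSY} D. Galicer, S. Saglietti, P. Shmerkin, A. Yavicoli, \emph{$L^q$ dimensions and projections of random measures}, Nonlinearity 29 (2016), 2609--2640.
\bibitem{HT} D. G. Horvitz, D. J. Thompson, \emph{A generalization of sampling without replacement from a finite universe}, J. Amer. Statist. Assoc. 47 (1952), 663--685.
\bibitem{KLW} D. Kleinbock, E. Lindenstrauss, B. Weiss, \emph{On fractal measures and Diophantine approximation}, Selecta Math. 10 (2004), 479--523.
\bibitem{KW} D. Kleinbock, B. Weiss, \emph{Friendly measures, homogeneous flows and singular vectors}, Contemp. Math. 385 (2005), 281--292.
\bibitem{PV} A. Pollington, S. Velani, \emph{Metric Diophantine approximation and ``absolutely friendly'' measures}, Selecta Math. 11 (2005), 297--307.
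\bibitem{SSS} S. Saglietti, P. Shmerkin, B. Solomyak, \emph{Absolute continuity of non-homogeneous self-similar measures}, Adv. Math. 335 (2018), 60--110.
\bibitem{Shao} L. Shao, \emph{Khintchine dichotomy for images of self-similar measures and almost random walks}, arXiv:2610.13099.
\bibitem{Shm} P. Shmerkin, \emph{On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions}, Ann. of Math. 189 (2019), 319--391.
\bibitem{Urb} M. Urba\'nski, \emph{Diophantine approximation and self-conformal measures}, J. Number Theory 110 (2005), 219--235.
\bibitem{Zhang} H. Zhang, \emph{On effective equidistribution for product-type self-affine measures}, arXiv:2610.22001.
\end{thebibliography}

\end{document}
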